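\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Up}{\Upsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\interior}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Instability of scarring]{Instability of scarring in the volume spectrum}
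\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^{n+1},g)$ be any closed Riemannian manifold with $3\le n+1\le 7$, and let $\om_p$ be its $p$-width. We prove that for every large $p$ there is a conformal change of size $O(1/\om_p)$ after which an average of the minimal hypersurfaces realizing the $p$-width dominates $\frac{n}{n+1}$ times the normalized volume, up to an arbitrarily small error. The underlying inequality between widths holds in all dimensions, and the round two-sphere shows that its scale $1/\om_p$ is optimal. The same method shows that the volume spectrum of every compact manifold stays at bounded distance from a concave sequence. Hence the Weyl law holds in every window whose length tends to infinity, which is again optimal.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Song and Zhou \cite{SZ} proved that, for a generic metric, every two-sided stable minimal hypersurface attracts almost all the area of some sequence of larger and larger minimal hypersurfaces. These scarring hypersurfaces realize the widths of a manifold with a cylindrical end. The hypersurfaces realizing the ordinary widths $\om_p$ are the closer analogues of eigenfunctions, and much less is known about where they lie. Marques, Neves and Song \cite{MNS} obtained equidistribution on average for generic metrics. They asked what happens for the realizers of the widths, and for all metrics. Their argument fixes the size of a perturbation of the metric and then lets $p$ tend to infinity. In this paper we treat every metric and every large $p$, and the perturbation has size $O(1/\om_p)$, so that it changes $\om_p$ by only a bounded amount.

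A \emph{$p$-th min-max hypersurface} of $(M,g)$ is a varifold $V=\sum m_j[\Sigma_j]$ of mass $\om_p(M,g)$, where the $m_j$ are positive integers and the $\Sigma_j$ are disjoint, closed, embedded minimal hypersurfaces whose indices add up to at most $p$. We write $\mu_V$ for its area measure, normalized to have mass one. For a function $u$ we put
\[
g_u:=e^{2u/n}g,\qquad \bar u:=\frac1{\Vol(M)}\int_M u,\qquad \|u\|_{\Lip}:=\sup|u|+\Lip(u).
\]
The metric $g_u$ multiplies the area element of hypersurfaces by $e^u$.

\begin{theorem}[Delocalization]\label{T:main}
Let $(M^{n+1},g)$ be a closed connected Riemannian manifold with $3\le n+1\le7$. For every $\ep>0$ and $k\in\N$ there is a constant $C$ with the following property. For every sufficiently large $p$ there are a smooth function $u\ge0$, $p$-th min-max hypersurfaces $V_1,\dots,V_l$ of $(M,g_u)$, and weights $\alpha_i\ge0$ with $\sum\alpha_i=1$, such that
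\begin{enumerate}[label=$(\roman*)$,itemsep=0.5em]
\item $\displaystyle\|u\|_{C^k}\le \frac{C}{\om_p(M,g)}$;
\item $\displaystyle\sum_i\alpha_i\int f\,d\mu_{V_i}\ \ge\ \frac{n}{n+1}\,\bar f-\ep\|f\|_{\Lip}$ \ for every Lipschitz function $f\ge0$.
\end{enumerate}
\end{theorem}

Thus a fraction $\frac n{n+1}$ of the area is equidistributed, and at most $\frac1{n+1}$ of it can scar. For a single test region, one hypersurface is enough and the perturbation is local.

\begin{corollary}[Scarring is unstable]\label{C:closing}
Let $M,g,\ep,k$ be as above and let $B\subset M$ be open. There is $C$ such that for every sufficiently large $p$ there are a smooth $u\ge0$ supported in $B$, with $\|u\|_{C^k}\le C/\om_p(M,g)$, and a $p$-th min-max hypersurface $V$ of $(M,g_u)$ with
\[
\mu_V(B)\ge\frac n{n+1}\,\frac{\Vol(B)}{\Vol(M)}-\ep .
\]
\end{corollary}

\begin{remark}
Taking for $B$ the complement of a thin tube around a hypersurface $S$, we see that scarring along $S$ in the volume spectrum cannot survive all perturbations of size $C/\om_p$ made away from $S$. This contrasts with the cylindrical widths of \cite{Song,SZ}, whose leading term does not feel such perturbations at all.

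The results above concern a metric very close to $g$, not $g$ itself. They do not settle whether density or equidistribution holds for every metric, nor whether the hypersurfaces realizing the widths equidistribute individually. We also do not know whether $\frac n{n+1}$ can be replaced by $1$ at this scale.
\end{remark}

\subsection*{Motivations and historical background}
The volume spectrum was introduced by Gromov \cite{Gromov} and studied by Guth \cite{Guth}. Liokumovich, Marques and Neves \cite{LMN} proved the Weyl law
\begin{equation}\label{E:weyl}
\om_p(M,g)=(1+o(1))\,a(n)\Vol(M,g)^{\frac n{n+1}}p^{\frac1{n+1}} .
\end{equation}
It is the source of generic density \cite{IMN} and generic equidistribution \cite{MNS}; see \cite{DH} for a recent anisotropic version. Generic scarring \cite{SZ}, extended to some noncompact manifolds in \cite{Li}, rests instead on Song's cylindrical Weyl law \cite{Song}. As Song and Zhou point out, their result is quantitative because that law comes with an error term. In all these arguments, an error $R(p)$ in the asymptotics allows perturbations of size much larger than $R(p)/\om_p$. Theorem \ref{T:main} reaches the scale that a bounded error would allow, and it uses only the qualitative law \eqref{E:weyl}.

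In spectral theory, bounds on the fraction of an eigenfunction that can scar were proved by Faure and Nonnenmacher \cite{FN} for cat maps, and by Anantharaman and Nonnenmacher \cite{AN} in negative curvature. The resemblance to Theorem \ref{T:main} is only formal, since those results need no perturbation. A closer relative is the closing lemma of Edtmair and Hutchings \cite{EH} for area-preserving maps, in which a perturbation of size $\delta$ creates an orbit of period $O(1/\delta)$.

\subsection*{More on the volume spectrum}
Theorem \ref{T:main} comes from the following inequality, which holds in all dimensions.

\begin{theorem}[Response of the widths]\label{T:response}
Let $(M^{n+1},g)$, $n\ge1$, be compact and connected, possibly with boundary. For every $\ep>0$ there is $C$ such that for all $p\ge1$ and all smooth $u$ with $0\le u\le 1/C$,
\[
\om_p(M,g_u)\ \ge\ \Big(1+\frac n{n+1}\,\bar u-\ep\|u\|_{\Lip}\Big)\,\om_p(M,g)-C .
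\]
\end{theorem}

The last term cannot be replaced by one that tends to zero. On the round two-sphere, infinitely many widths do not move at all under local perturbations of size $c/\om_p$; see Section \ref{S:sharp}. We do not know whether the scale is also optimal when $n\ge2$.

Our method also determines the distribution of the widths in short intervals. Let $N(A)$ be the number of $p\ge1$ with $\om_p(M,g)\le A$.

\begin{theorem}[Local Weyl law]\label{T:local}
Let $(M^{n+1},g)$, $n\ge1$, be compact and connected, possibly with boundary. There are a constant $C$ and a concave function $\varphi$ with
\[
\varphi(p)-C\le\om_p(M,g)\le\varphi(p)\qquad\text{for all }p\ge1 .
\]
If $A\to\infty$ and $0<h=o(A)$, then
\[
N(A+h)-N(A)=(1+o(1))\,\frac{n+1}{a(n)^{n+1}\Vol(M)^{n}}\,A^n\,\big(h+O(1)\big).
\]
\end{theorem}

For the Laplacian, the corresponding statement is a consequence of the sharp remainder estimate of Avakumovi\'c \cite{Av} and H\"ormander \cite{Hor}. Here too it cannot be improved in general, because $\om_p(S^2)=2\pi\lfloor\sqrt p\rfloor$ by Chodosh and Mantoulidis \cite{CM}. Exact formulas are known for a few other surfaces \cite{MK,Sun}. For general manifolds, the closest earlier result is Dey's bound on the gaps $\om_{p+1}-\om_p$ \cite{Dey}.

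If $M$ is closed, $3\le n+1\le7$ and $g$ is bumpy, then $\om_p$ is the area of a closed embedded minimal hypersurface of index exactly $p$, by Zhou \cite{Zhou} and Marques--Neves \cite{MN}. Theorem \ref{T:local} then gives a constant $C$ such that, for all large $A$, at least $A^n/C$ such hypersurfaces have area in $[A,A+C]$.

\subsection*{Overview of proofs}
When $M$ is cut into pieces, the Lusternik--Schnirelmann inequality of \cite{Gromov,Guth,LMN} bounds $\om_p$ from below by widths of the pieces. It does not give a matching upper bound, so it cannot detect a change of $\om_p$ of bounded size. We therefore work with another min-max value $\Up_s$. It is defined from a sweepout of all dimensions at once, in which each parameter earns a discount $s$ on the area. This value is additive under cutting, up to the area of the cut.

The main point is that $\Up_s$ recovers the widths up to a bounded error: $\om_p=\min_s(\Up_s+sp)+O(1)$. This follows from a connectedness argument in $s$, once we know that the underlying filtered complex has bounded \emph{depth}, meaning that every boundary has a primitive of nearly the same level. The depth of a product is at most the \emph{maximum} of the depths of the factors. So when $M$ is cut dyadically we pay for only one cell of each generation, and the total cost is a convergent geometric series.

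Multiplying the area by $\lambda\ge1$ on a piece multiplies its $\Up_s$ by at least $\lambda$. By \eqref{E:weyl}, the value $\Up_s$ of the piece is at least $\frac n{n+1}$ of its share of $\om_p$. This is where the fraction comes from.

The definition of $\Up_s$ imitates the Upsilon invariant of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, applied to the Tate complex of an involution. Depth is Usher's notion \cite{Usher}, and our product lemma is a twisted form of the K\"unneth formula for barcodes; compare \cite{Usher,UZ}. The passage between sweepouts and finite models follows the discretization and interpolation scheme of Almgren and Pitts \cite{Pitts}. A related interpolation by polynomials appears in \cite{Tal}.

\subsection*{Organization}
Section \ref{S:prelim} collects the results on widths that we use. Section \ref{S:finite} contains the algebra of finite models. In Section \ref{S:deform} we compare these models with the manifold and prove the key deformation inequality. The theorems above are deduced in Section \ref{S:proofs}. Appendix \ref{A} proves two standard algebraic facts.

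\section{Preliminaries}\label{S:prelim}

\subsection{Sweepouts and widths}
Let $(M^{n+1},g)$ be compact and connected, with $n\ge1$ and with smooth, possibly empty, boundary. We identify sets that differ by a null set. The perimeter of $E$ in an open set $U\subset\interior M$ is denoted by $P(E;U)$, and
\[
P(E):=P(E;\interior M),\qquad \|E\|:=\Vol(E)+P(E).
\]
Chains and cohomology have coefficients in $\Z_2$.

Let $X$ be a finite complex with a free involution $T$, and let $w\in H^1(X/T)$ be the class of the double cover. If $w^p\ne0$, a \emph{$p$-sweepout} is an $L^1$-continuous family $(E_x)_{x\in X}$ of sets of finite perimeter with $E_{Tx}=M\setminus E_x$ and with no concentration of mass. The last condition means that the perimeter of $E_x$ in balls of radius $r$ tends to zero with $r$, uniformly. Then
\[
\om_p(M,g):=\inf\ \sup_{x\in X}P(E_x),\qquad \om_0:=0,
\]
where the infimum is over all $p$-sweepouts. This is the definition of \cite{LMN}, lifted to the double cover $E\mapsto\partial E$ of the space of relative boundaries. We use two results of that paper.
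\begin{itemize}
\item The Weyl law \eqref{E:weyl} holds for all such $(M,g)$ \cite[Theorem 1.1]{LMN}.
\item The infimum does not change if we require the family to be continuous in mass, that is, $\|E_x\triangle E_y\|\to0$ as $y\to x$ \cite[Corollary 2.13]{LMN}.
\end{itemize}
We omit $M$ from the notation when it is clear. For $u\ge0$ the definition gives
\begin{equation}\label{E:monotone}
\om_p(g)\le\om_p(g_u)\le e^{\sup u}\,\om_p(g).
\end{equation}

\subsection{Min-max hypersurfaces and derivatives of the widths}
In this subsection $M$ is closed and $3\le n+1\le7$. Every smooth metric has a $p$-th min-max hypersurface for each $p$ \cite[Proposition 2.2]{IMN}. By Sharp's compactness theorem \cite{Sharp} and the continuity of $\om_p$, if $g_j\to g$ in every $C^k$ norm, then any sequence of $p$-th min-max hypersurfaces of $g_j$ subconverges as varifolds to one of $g$.

\begin{lemma}\label{L:meanvalue}
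Let $f\not\equiv0$ be smooth and let $\tau>0$. There are $t\in[0,\tau]$ and a $p$-th min-max hypersurface $V$ of $g_{tf}$ such that
\[
\log\om_p(g_{\tau f})-\log\om_p(g)\le \tau\int f\,d\mu_V .
\]
\end{lemma}

\begin{proof}
By \cite[Lemmas 1 and 2]{MNS}, for each $j\ge4$ there is a smooth path $\gamma^j_t$ of $C^j$ metrics, within $1/j$ of $t\mapsto g_{tf}$ in $C^1([0,\tau];C^j)$, with the following property. The function $t\mapsto\om_p(\gamma^j_t)$ is Lipschitz, and for almost every $t$ there is a $p$-th min-max hypersurface $V$ of $\gamma_t^j$ with
\[
\frac d{dt}\log\om_p(\gamma^j_t)=\int\tfrac12\Tr_V\big(\partial_t\gamma^j_t\big)\,d\mu_V .
\]
Choose such a time $t_j$ at which the left side is at least its mean over $[0,\tau]$. Let $j\to\infty$ and use compactness. The integrand converges uniformly to $f$.
\end{proof}

\section{Depth of finite models}\label{S:finite}

Let $I$ be a finite set. The faces of the cube $[-1,1]^I$ are the words $F\in\{+,-,*\}^I$, and the dimension $|F|$ is the number of letters $*$. The vertices are identified with the subsets of $I$. Let $\mathbf C(I)$ be the space of cellular chains of all dimensions. It carries the boundary $\partial$ and the antipodal map $T$, which exchanges $+$ and $-$. Put
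\[
D:=\partial+1+T,\qquad\text{so that } D^2=0 .
\]
Let $\be(c)\in\Z_2$ be the number of $0$-dimensional faces in the chain $c$. Then $\be\circ D=0$. We write $c_k$ for the $k$-dimensional part of $c$. The equation $Dz=0$ says that $\partial z_{k}=(1+T)z_{k-1}$ for all $k\ge1$.

A \emph{cost} on $I$ is a function $P\ge0$ on the subsets of $I$ that is invariant under taking complements. For a face $F$ and $s\ge0$ put
\[
\ell(F):=\max\{P(E):E\text{ is a vertex of }F\},\qquad \ell_s(F):=\ell(F)-s|F| .
\]
For a chain, $\ell$ and $\ell_s$ are the maxima over its faces, and are $-\infty$ for the zero chain. Both are invariant under $T$.

\begin{definition}
A \emph{$p$-system} is a chain $y=y_0+\dots+y_p$ with $\be(y)=1$ and $\partial y_k=(1+T)y_{k-1}$ for $1\le k\le p$. We define
\begin{align*}
\om_p(P)&:=\min\{\ell(y): y\text{ is a $p$-system}\},\\
\Up_s(P)&:=\min\{\ell_s(z): Dz=0,\ \be(z)=1\}.
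\end{align*}
The \emph{depth} $\beta_s(P)$ is the least $\beta\ge0$ such that every $c\in\operatorname{im}D$ equals $Dw$ for some $w$ with $\ell_s(w)\le\ell_s(c)+\beta$.
\end{definition}

Cycles $z$ with $\be(z)=1$ exist. For $|I|=1$ one can take $(+)+(*)$, and the proof of Lemma \ref{L:product} shows how to multiply them. Such a cycle contains a vertex, so $\Up_s\ge0$. Its part of dimension at most $q$ is a $q$-system, and therefore
\begin{equation}\label{E:easy}
\om_q(P)\le\Up_s(P)+sq\qquad\text{for all }q\ge0,\ s\ge0 .
\end{equation}
The following properties are immediate from the definitions. The value $\Up_s(P)$ is nondecreasing in $P$. If $P_0\le P\le P_0+\kappa$, then
\begin{equation}\label{E:stable}
\Up_s(P)\le\Up_s(P_0)+\kappa,\qquad \beta_s(P)\le\beta_s(P_0)+\kappa .
\end{equation}
Since $\lambda\ell-sk\ge\lambda(\ell-sk)$ for $\lambda\ge1$, we also have
\begin{equation}\label{E:dilate}
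\Up_s(\lambda P)\ge\lambda\,\Up_s(P)\qquad\text{for }\lambda\ge1 .
\end{equation}

Given costs $P_1,P_2$ on disjoint sets $I_1,I_2$, let $P_1\oplus P_2$ be the cost $E\mapsto P_1(E\cap I_1)+P_2(E\cap I_2)$ on their union.

\begin{lemma}\label{L:product}
For every $s\ge0$,
\[
\Up_s(P_1\oplus P_2)=\Up_s(P_1)+\Up_s(P_2),\qquad \beta_s(P_1\oplus P_2)\le\max\{\beta_s(P_1),\beta_s(P_2)\}.
\]
\end{lemma}

\begin{proof}
We have $\mathbf C(I_1\sqcup I_2)=\mathbf C(I_1)\otimes\mathbf C(I_2)$, and $\ell_s(F_1\otimes F_2)=\ell_s(F_1)+\ell_s(F_2)$. The involution $\Psi(F_1\otimes F_2):=F_1\otimes T^{|F_1|}F_2$ preserves $\ell_s$ and $\be$. Moreover
\[
\Psi D\Psi=\partial\otimes T+1\otimes\partial+1+T\otimes T=D\otimes T+1\otimes D=:D'.
\]
So we may replace $D$ by $D'$. The tensor product of two cycles is a $D'$-cycle. This gives $\Up_s(P_1\oplus P_2)\le\Up_s(P_1)+\Up_s(P_2)$.

By Lemma \ref{L:basis}, $\mathbf C(I_1)$ has a basis $\{z^a,x^j,y^j\}$ with $Dz^a=0$ and $Dx^j=y^j$, such that $\ell_s$ of any sum of distinct basis vectors is the maximum of their values. Every primitive of $y^j$ is the sum of $x^j$ and a combination of the $z^a$ and the $y^i$. Hence $\ell_s(x^j)\le\ell_s(y^j)+\beta_s(P_1)$. Every chain of the product can be written uniquely as
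\[
w=\sum_a z^a\otimes w^a+\sum_j\big(x^j\otimes u^j+y^j\otimes v^j\big).
\]
Expanding the second factors in faces shows that $\ell_s(w)$ is the maximum of $\ell_s$ over these terms. We compute
\begin{equation}\label{E:Dw}
D'w=\sum_a z^a\otimes Dw^a+\sum_j\big(x^j\otimes Du^j+y^j\otimes c^j\big),\qquad c^j:=Tu^j+Dv^j .
\end{equation}

Suppose that $D'w=0$ and $\be(w)=1$. Then $Dw^a=0$ and $Tu^j=Dv^j$, so $\be(u^j)=0$. Also $\be(y^j)=0$. Hence $\be(z^a)=\be(w^a)=1$ for some $a$, and
\[
\ell_s(w)\ge\ell_s(z^a)+\ell_s(w^a)\ge\Up_s(P_1)+\Up_s(P_2).
\]
This proves the first assertion.

For the second, let $c=D'w$ be as in \eqref{E:Dw}. Choose $\tilde w^a$ with $D\tilde w^a=Dw^a$ and $\ell_s(\tilde w^a)\le\ell_s(Dw^a)+\beta_s(P_2)$. Since $DTc^j=Du^j$, we have
\[
D'(x^j\otimes Tc^j)=y^j\otimes c^j+x^j\otimes Du^j .
\]
Thus $\sum z^a\otimes\tilde w^a+\sum x^j\otimes Tc^j$ is a primitive of $c$. Its first terms have $\ell_s\le\ell_s(c)+\beta_s(P_2)$. Its last terms have $\ell_s\le\ell_s(y^j\otimes c^j)+\beta_s(P_1)\le\ell_s(c)+\beta_s(P_1)$.
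\end{proof}

If $|I|=1$, the only nonzero boundary is $(+)+(-)=D(+)$, so the zero cost has depth zero. If $I$ is empty, then $D=0$. By Lemma \ref{L:product}, the zero cost has depth zero for every $I$. Then \eqref{E:stable} gives
\begin{equation}\label{E:base}
\beta_s(P)\le\max P .
\end{equation}

The next lemma is the converse of \eqref{E:easy}.

\begin{lemma}\label{L:connected}
Suppose that $\beta_s(P)\le\beta$ for all $s\ge0$. Then for every $p\ge1$ there is $s\ge0$ such that
\[
\Up_s(P)+sp\le\om_p(P)+\beta .
\]
\end{lemma}

\begin{proof}
Let $y$ be a $p$-system with $\ell(y)=\om_p(P)$. The boundary $c:=Dy=(1+T)y_p$ is purely $p$-dimensional, so $\ell_s(c)\le\om_p(P)-sp$ for all $s$. For $j\in\Z_2$, let $A_j$ be the set of $s\ge0$ for which there is a chain $w$ with
\[
Dw=c,\qquad \be(w)=j,\qquad \ell_s(w)\le\om_p(P)-sp+\beta .
\]
These two sets are closed, because there are finitely many chains. They cover $[0,\infty)$ by the depth bound. Taking $w=y$ shows that $0\in A_1$. A chain with $\be(w)=1$ has $\ell_s(w)\ge0$, so $A_1$ is bounded, and $A_0$ is not empty. Since $[0,\infty)$ is connected, there is $s\in A_0\cap A_1$. The sum of the two corresponding primitives is a cycle $z$ with $\be(z)=1$ and $\ell_s(z)\le\om_p(P)-sp+\beta$.
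\end{proof}

\section{Metric deformation and approximation by finite models}\label{S:deform}

We return to a compact connected manifold $(M^{n+1},g)$ with $n\ge1$.

\subsection{Cells and atoms}
Fix a smooth triangulation of $M$, and parametrize each top-dimensional simplex by a bi-Lipschitz homeomorphism from $[0,1]^{n+1}$. A \emph{cell of level $j\ge0$} is the image of an open dyadic cube of side $2^{-j}$. We regard $\interior M$ as the only cell of level $-1$. Let $\kappa_j$ be the maximum, over the cells $Q$ of level $j$, of the measure $\cH^n$ of the part of $Q$ not covered by cells of level $j+1$. Then $\kappa_j\le C2^{-jn}$, and so
\[
b(g):=\sum_{j\ge-1}\kappa_j<\infty .
\]
We use the same cells for all metrics. In particular $b(g_u)\le e^{\sup u}b(g)$.

Let $\cE$ be a finite family of sets of finite perimeter and let $J\in\N$. The cells of level $J$ and the members of $\cE$ generate a finite partition of $M$. We call its pieces of positive volume \emph{atoms}. Any union of atoms inside a single cell of level $J$ has perimeter at most
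\[
\delta_J:=\max_{Q\text{ of level }J}\Big(\cH^n(\partial Q)+\sum_{E\in\cE}P(E;Q)\Big).
\]
Perimeter measures give no mass to points. Hence $\delta_J\to0$ as $J\to\infty$ with $\cE$ fixed.

If an open set $U\subset\interior M$ is a union of atoms up to a null set, then $E\mapsto P(E;U)$ defines a cost $P_U$ on the set $I_U$ of atoms contained in $U$. We write $P_M$ when $U=\interior M$. If $U_i$ are finitely many disjoint open subsets of $U$ of the same kind, and $\kappa:=\cH^n(U\setminus\bigcup U_i)$ is finite, then
\begin{equation}\label{E:cut}
\bigoplus_iP_{U_i}\le P_U\le\bigoplus_iP_{U_i}+\kappa .
\end{equation}

\begin{lemma}\label{L:depth}
For all $\cE$, $J$ and $s\ge0$, we have $\beta_s(P_M)\le b(g)+\delta_J$.
\end{lemma}

\begin{proof}
Let $B_j$ be the largest value of $\beta_s(P_Q)$ over the cells $Q$ of level $j$. By \eqref{E:base}, $B_J\le\delta_J$. By \eqref{E:cut}, \eqref{E:stable} and Lemma \ref{L:product}, $B_j\le B_{j+1}+\kappa_j$ for $-1\le j<J$. Add these inequalities.
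\end{proof}

\subsection{Comparison with the widths}

\begin{lemma}\label{L:tocont}
Let $U$ be either $\interior M$ or the interior of a smooth closed ball in $\interior M$, and suppose that $U\in\cE$. For each $q\ge0$,
\[
\om_q(\overline U,g)\le\om_q(P_U)+o(1)\qquad\text{as }J\to\infty .
\]
\end{lemma}

\begin{proof}
We may assume that $q\ge1$ and that $J$ is so large that $|I_U|>q$. Let $Y\subset[-1,1]^{I_U}$ be the union of the faces $F$ with $|F|\le q$ and $\ell(F)\le\om_q(P_U)$. The involution $T$ acts freely on $Y$, and $Y$ carries a $q$-system. By Lemma \ref{L:smith}, $w^q\neq0$ on $Y/T$.

Each face of $Y$ misses the origin and spans a linear space of dimension at most $q+1$. So a generic linear map $L=(L_1,\dots,L_{q+1}):\R^{I_U}\to\R^{q+1}$ has no zero on $Y$. Rescale it so that $\sum|L_j|<1$ on $Y$. Let $\xi:M\to[0,1]$ be the first cube coordinate on each simplex, which is defined almost everywhere. For $x\in Y$ put
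\[
E_x:=\bigcup_{c\in I_U}\Big(c\cap\Big\{x_c+\sum_{j=1}^{q+1}L_j(x)\,\xi^j>0\Big\}\Big).
\]
Each of these polynomials in $\xi$ is nonconstant, and the level sets of $\xi$ are null. Hence $E_x$ is continuous in $L^1$, and $E_{-x}=U\setminus E_x$.

Suppose that $x$ lies in the relative interior of a face $F$. If $x_c=\pm1$, then $E_x$ contains or misses the atom $c$ according to the sign. There are at most $q$ other atoms, and each of them is cut by at most $q+1$ level sets of $\xi$. A level set of $\xi$ has area at most $C2^{-Jn}$ in a cell of level $J$. Comparing $E_x$ with the vertex of $F$ that misses all these other atoms, we obtain
\[
P(E_x;U)\le\om_q(P_U)+q\big(2\delta_J+C(q+1)2^{-Jn}\big).
\]
Finally, the reduced boundary of $E_x$ lies in the union of a fixed set of finite area and at most $q(q+1)$ level sets of $\xi$. These level sets have area at most $Cr^n$ in balls of radius $r$. So there is no concentration of mass, and $(E_x)$ is a $q$-sweepout of $\overline U$.
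\end{proof}

\begin{lemma}\label{L:todisc}
For every $p\ge1$ and $\eta>0$ there is a finite family $\cE_0$ with the following property. If $\cE\supset\cE_0$ and $J$ is large enough, depending on $\cE$, then
\[
\om_p(P_M)\le\om_p(M,g)+\eta .
\]
\end{lemma}

\begin{proof}
Order the cells of level $J$, first by simplex and then lexicographically. Order the atoms compatibly with the cells. We claim that there is a constant $K$, independent of $\cE$ and $J$, such that
\begin{equation}\label{E:segment}
\|G\setminus A\|\le K\|G\|+\delta_J
\end{equation}
whenever $G$ is a union of atoms and $A$ is the union of an initial segment of atoms. Indeed, $M\setminus A$ consists of some atoms in one cell, which account for $\delta_J$, together with a bounded number of images of boxes in $[0,1]^{n+1}$. By the trace theorem, the preimage of $G$ in each cube has perimeter at most $C\|G\|$ in $\R^{n+1}$. Intersecting it with a box does not increase this perimeter, since boxes are convex. This proves \eqref{E:segment}.

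Take a $p$-sweepout $(E_x)_{x\in X}$, continuous in mass, with $P(E_x)\le\om_p(M,g)+\eta/2$. Given $\gamma>0$, triangulate $X$ equivariantly and so finely that $\|E_v\triangle E_{v'}\|\le\gamma$ for adjacent vertices $v,v'$. Let $\cE_0$ be the family of the sets $E_v$. If $\cE\supset\cE_0$, each $E_v$ is a vertex of the cube $[-1,1]^{I_M}$.

We recall the usual contraction of the cube to a vertex $E_v$. In one coordinate, let $\pi$ send both signs to the sign of $E_v$ and send $*$ to $0$. Let $h$ send the opposite sign to $*$ and the other two letters to $0$. Put
\[
H_v:=\sum_j\pi^{\otimes(j-1)}\otimes h\otimes1\otimes\dots\otimes1 .
\]
Then $\partial H_vc=c$ whenever $\partial c=0$ and $\be(c)=0$. Every vertex $E'$ of a face of $H_vF$ arises from a vertex $E$ of $F$ by resetting an initial segment $A$ of the coordinates to those of $E_v$. In other words, $E'\triangle E_v=(E\triangle E_v)\setminus A$.

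We now define an equivariant chain map $\phi$ from the simplicial chains of the $p$-skeleton of $X$ to $\mathbf C(I_M)$. Put $\phi(v):=E_v$. In each dimension $k\ge1$, choose one simplex $\sigma$ in each $T$-orbit and a vertex $v$ of $\sigma$, and put
\[
\phi(\sigma):=H_v\phi(\partial\sigma),\qquad\phi(T\sigma):=T\phi(\sigma).
\]
By \eqref{E:segment} and induction on $k$, every vertex $E$ of every face of $\phi(\sigma)$ satisfies $\|E\triangle E_{v'}\|\le\gamma_k$ for all vertices $v'$ of $\sigma$, where
\[
\gamma_0=0,\qquad\gamma_k=K(\gamma_{k-1}+\gamma)+\delta_J+\gamma .
\]
If $\gamma$ is small and then $J$ is large, all $\gamma_k$ with $k\le p$ are at most $\eta/2$. By Lemma \ref{L:smith}, $X$ carries a $p$-system. Its image under $\phi$ is a $p$-system with $\ell\le\om_p(M,g)+\eta$.
\end{proof}

\subsection{The deformation inequality}

\begin{theorem}\label{T:deform}
Let $U_1,\dots,U_m$, $m\ge0$, be the interiors of disjoint smooth closed balls in $\interior M$. Let $u\ge0$ be smooth, and put
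\[
\lambda_i:=\inf_{U_i}e^u,\qquad\kappa:=\sum_i\cH^n(\partial U_i).
\]
For every $p\ge1$ there is $s\ge0$ such that, for all integers $q,k_1,\dots,k_m\ge0$,
\begin{enumerate}[label=$(\roman*)$,itemsep=0.5em]
\item $\om_q(g_u)\le\om_p(g_u)+b(g_u)+s(q-p)$;
\item $\displaystyle\om_p(g_u)\ge\om_p(g)+\sum_{i=1}^m(\lambda_i-1)\big(\om_{k_i}(\overline U_i,g)-sk_i\big)-b(g_u)-\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\eta>0$, and consider only those $q$ and $k_i$ that are at most $1/\eta$. Let $\cE$ consist of $\interior M$, the sets $U_i$, and the family given by Lemma \ref{L:todisc} for the metric $g_u$. We write $P'_M$ for the cost defined by $g_u$, and keep the letter $P$ for the costs defined by $g$. Take $J$ so large that Lemma \ref{L:todisc} applies and that the errors in Lemmas \ref{L:depth} and \ref{L:tocont} are at most $\eta$ in each of the finitely many uses below.

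By Lemmas \ref{L:connected}, \ref{L:depth} and \ref{L:todisc}, there is $s\ge0$ with
\begin{equation}\label{E:key}
\Up_s(P'_M)+sp\le\om_p(g_u)+b(g_u)+2\eta .
\end{equation}
Lemma \ref{L:tocont} and \eqref{E:easy} give $\om_q(g_u)\le\Up_s(P'_M)+sq+\eta$. Together with \eqref{E:key}, this is $(i)$ with an error $3\eta$.

Put $U_0:=\interior M\setminus\bigcup\overline U_i$ and $\lambda_0:=1$. Then $P'_M\ge\bigoplus_{i\ge0}\lambda_iP_{U_i}$. Lemma \ref{L:product} and \eqref{E:dilate} give
\[
\Up_s(P'_M)\ge\sum_{i\ge0}\Up_s(P_{U_i})+\sum_{i\ge1}(\lambda_i-1)\Up_s(P_{U_i}).
\]
By Lemma \ref{L:product}, \eqref{E:cut} and \eqref{E:stable}, the first sum is at least $\Up_s(P_M)-\kappa$. By \eqref{E:easy} and Lemma \ref{L:tocont},
\[
\Up_s(P_M)+sp\ge\om_p(g)-\eta,\qquad\Up_s(P_{U_i})\ge\om_{k_i}(\overline U_i,g)-sk_i-\eta .
\]
Inserting these bounds in \eqref{E:key} gives $(ii)$ with an error $O(\eta)$.

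The slope $s$ depends on $\eta$, but it stays bounded by \eqref{E:key}, because $\Up_s\ge0$ and $p\ge1$. Any limit of these slopes as $\eta\to0$ has the required properties.
\end{proof}

\section{Delocalization and the local Weyl law}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:response}}
It suffices to prove the inequality with $\ep$ replaced by a fixed multiple of $\ep$, and we may assume that $\ep<1/4$. By Vitali's covering theorem there are disjoint smooth closed balls $\overline U_1,\dots,\overline U_m\subset\interior M$ of diameter at most $\ep$ whose volume fractions $v_i:=\Vol(U_i)/\Vol(M)$ add up to at least $1-\ep$. For $u\ge0$ put $c_i:=\inf_{U_i}u$. Then
\begin{equation}\label{E:riemann}
\bar u\ge\sum_ic_iv_i\ge\bar u-\ep\|u\|_{\Lip}.
\end{equation}

Suppose that $0\le u\le1$, so that $b(g_u)\le e\,b(g)$. Let $s$ be given by Theorem \ref{T:deform}. Take $q=\lfloor(1-\theta)p\rfloor$ in part $(i)$, where $0<\theta<1$. By \eqref{E:monotone} and \eqref{E:weyl},
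\[
\theta sp\le e^{\sup u}\om_p(g)-\om_q(g)+e\,b(g)=\Big(e^{\sup u}-(1-\theta)^{\frac1{n+1}}+o(1)\Big)\om_p(g),
\]
where $o(1)$ tends to zero as $p\to\infty$, independently of $u$. Choose $\theta$ small. We then find $p_0$ and $\delta_0>0$ such that
\[
sp\le\Big(\frac1{n+1}+\ep\Big)\om_p(g)\qquad\text{whenever }p\ge p_0\text{ and }0\le u\le\delta_0 .
\]
Put $k_i:=\lfloor v_ip\rfloor$. The Weyl law for $\overline U_i$ and for $M$ gives $\om_{k_i}(\overline U_i,g)=(v_i+o(1))\,\om_p(g)$. After increasing $p_0$, we get
\[
\om_{k_i}(\overline U_i,g)-sk_i\ge\Big(\frac n{n+1}-2\ep\Big)v_i\,\om_p(g)>0 .
\]
Since $\lambda_i-1\ge c_i$, part $(ii)$ of Theorem \ref{T:deform} and \eqref{E:riemann} yield
\[
\om_p(g_u)\ge\Big(1+\frac n{n+1}\bar u-3\ep\|u\|_{\Lip}\Big)\om_p(g)-e\,b(g)-\kappa .
\]
The constant $\kappa$ depends only on the balls. For $p<p_0$ the desired inequality follows from \eqref{E:monotone} as soon as $C\ge\max\{1,\om_{p_0}(g)\}$. \qed

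\subsection{Proof of Theorem \ref{T:main} and Corollary \ref{C:closing}}
We first restate Theorem \ref{T:response}. Let $\phi_1,\dots,\phi_m\ge0$ be smooth and let $\eta>0$. For $z\in[0,\infty)^m$ put $u_z:=\sum z_j\phi_j$ and $|z|:=\sum z_j$. There is $C_1$ such that, for all large $p$ and $\tau:=C_1/\om_p(g)$,
\begin{equation}\label{E:log}
\log\om_p(g_{u_z})-\log\om_p(g)\ge\sum_jz_j\Big(\frac n{n+1}\bar\phi_j-\eta\Big)\qquad\text{whenever }|z|=\tau .
\end{equation}
Indeed, apply Theorem \ref{T:response} with $\ep\max_j\|\phi_j\|_{\Lip}\le\eta/3$, and take $C_1:=3C/\eta$. Then $C/\om_p(g)=\eta\tau/3$. The error $O(\tau^2)$ made in taking logarithms is less than $\eta\tau/3$ for large $p$.

\begin{proof}[Proof of Corollary \ref{C:closing}]
We may assume that $B$ is nonempty. Take $m=1$ and $\eta=\ep/2$. Let $\phi_1\not\equiv0$ be compactly supported in $B$, with $0\le\phi_1\le1$ and $\bar\phi_1\ge\Vol(B)/\Vol(M)-\ep/2$. By \eqref{E:log} and Lemma \ref{L:meanvalue}, there are $t\in[0,\tau]$ and a $p$-th min-max hypersurface $V$ of $g_{t\phi_1}$ with
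\[
\mu_V(B)\ge\int\phi_1\,d\mu_V\ge\frac n{n+1}\bar\phi_1-\frac\ep2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\phi_1,\dots,\phi_m$ be a smooth partition of unity by nonzero functions whose supports have diameter at most $\ep$. Put $\eta:=\ep/m$ and $r_j:=\frac n{n+1}\bar\phi_j-\eta$. Let $p$ be large and let $\tau$ be as in \eqref{E:log}. For $z$ in the simplex $Z:=\{z\in[0,\infty)^m:|z|\le\tau\}$, define
\[
K(z):=\Big\{\Big(\int\phi_j\,d\mu_V\Big)_{j\le m}:\ V\text{ is a $p$-th min-max hypersurface of }g_{u_z}\Big\}\subset\R^m .
\]
By the existence and compactness statements of Section \ref{S:prelim}, each $K(z)$ is nonempty and the graph of $K$ is compact.

We claim that for some $z\in Z$ the convex hull of $K(z)$ meets $r+[0,\infty)^m$. The argument is that of the multidirectional mean value inequality of Clarke and Ledyaev \cite{CL}. Suppose that the claim is false. By separation of convex sets, each $z\in Z$ then lies in one of the sets
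\[
O_\theta:=\{z\in Z:\ \langle\theta,\zeta-r\rangle<0\text{ for all }\zeta\in K(z)\},\qquad\theta\in[0,\infty)^m,\ |\theta|=1 .
\]
These sets are open in $Z$. By the Lebesgue number lemma there is an integer $L$ such that every closed $\ell^1$-ball of radius $\tau/L$ in $Z$ lies in some $O_\theta$. Put $z^0:=0$. For $0\le i<L$, choose $\theta^i$ so that the ball centered at $z^i$ lies in $O_{\theta^i}$, and put $z^{i+1}:=z^i+(\tau/L)\theta^i$. Lemma \ref{L:meanvalue}, applied to the metric $g_{u_{z^i}}$ and the function $u_{\theta^i}$, gives
\[
\log\om_p(g_{u_{z^{i+1}}})-\log\om_p(g_{u_{z^i}})<\langle z^{i+1}-z^i,r\rangle .
\]
Summing over $i$ contradicts \eqref{E:log}, because $|z^L|=\tau$. This proves the claim.

Take $z$ as in the claim and put $u:=u_z$. Then $(i)$ holds. There is a finite convex combination $\mu=\sum\alpha_i\mu_{V_i}$, with each $V_i$ a $p$-th min-max hypersurface of $g_u$, such that $\int\phi_j\,d\mu\ge r_j$ for all $j$. Choose a point $x_j$ in the support of each $\phi_j$. For a Lipschitz function $f\ge0$,
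\[
\int f\,d\mu\ge\sum_jf(x_j)\,r_j-\ep\Lip(f)\ge\frac n{n+1}\bar f-\ep\sup f-2\ep\Lip(f).
\]
This is $(ii)$ with $2\ep$ in place of $\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{T:local}}
Write $\om_p=\om_p(g)$ and $b=b(g)$. Theorem \ref{T:deform}, with $m=0$ and $u=0$, gives slopes $s_p\ge0$ such that
\begin{equation}\label{E:support}
\om_q\le\om_p+b+s_p(q-p)\qquad\text{for all }p\ge1,\ q\ge0 .
\end{equation}
The function $\varphi(x):=\inf_{p\ge1}\big(\om_p+b+s_p(x-p)\big)$ is concave on $[0,\infty)$, and $\om_p\le\varphi(p)\le\om_p+b$ for $p\ge1$. This is the first assertion.

In \eqref{E:support}, take $q=\lfloor(1\pm\theta)p\rfloor$ and use \eqref{E:weyl}. Letting $p\to\infty$ and then $\theta\to0$, we find
\begin{equation}\label{E:slope}
s_p=(1+o(1))\,\frac{\om_p}{(n+1)p}.
\end{equation}
In particular the gaps $\om_{p+1}-\om_p\le b+s_p$ are bounded.

Put $p:=N(A)$ and $q:=N(A+h)$. Since the gaps are bounded, $\om_q-\om_p=h+O(1)$. By \eqref{E:weyl},
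\[
p=(1+o(1))\,\frac{A^{n+1}}{a(n)^{n+1}\Vol(M)^n},\qquad q=(1+o(1))\,p .
\]
Applying \eqref{E:support} at $p$ and at $q$ gives
\[
s_q(q-p)-b\le\om_q-\om_p\le s_p(q-p)+b .
\]
By \eqref{E:slope}, both $s_p$ and $s_q$ equal $(1+o(1))A/((n+1)p)$. Solving for $q-p$ gives the second assertion. \qed

\subsection{Sharpness of the scale}\label{S:sharp}
Let $g$ be the round metric on $S^2\subset\R^3$, with height function $x_3$. Let $d\ge2$ be an integer, and let $u\ge0$ be supported in the cap $\{x_3>1/2\}$, with $\sup u\le\frac1{10d}$. We claim that
\[
\om_{d^2}(g_u)=\om_{d^2}(g)=2\pi d .
\]
The second equality is the formula of \cite{CM}. By \eqref{E:monotone}, it remains to find a $d^2$-sweepout whose $g_u$-lengths are at most $2\pi d$.

The restrictions to $S^2$ of the polynomials of degree at most $d-1$ form a space of dimension $d^2$. For $F$ in its unit sphere and $t\in[-1,1]$, put
\[
E^+_{F,t}:=\{F>0\}\cap\{x_3<t\},\qquad E^-_{F,t}:=\{F>0\}\cup\{x_3>t\}.
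\]
The two families agree at $t=1$, and each is constant at $t=-1$. Moreover $E^-_{-F,t}$ is the complement of $E^+_{F,t}$. Together they form an odd family parametrized by $S^{d^2}$, hence a $d^2$-sweepout.

The boundary of $E^\pm_{F,t}$ lies in $(\{F=0\}\cap\{x_3\le t\})\cup\{x_3=t\}$. By Crofton's formula, the length of $\{F=0\}$ is at most $2\pi(d-1)$. If $t\le1/2$, the boundary avoids the cap, and its length is at most $2\pi d$. If $t\ge1/2$, its $g_u$-length is at most $2\pi e^{\sup u}(d-1+\sqrt3/2)\le2\pi d$. This proves the claim.

Now let $u$ be a fixed nonzero bump function multiplied by $c/d$, with $c$ small. For small $\ep$, the quantity $(\frac12\bar u-\ep\|u\|_{\Lip})\,\om_{d^2}(g)$ is a positive constant independent of $d$, while the width does not change. So the last term in Theorem \ref{T:response} cannot be replaced by one that tends to zero as $p\to\infty$.

\appendix

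\section{Two algebraic facts}\label{A}

Both lemmas are well known. The first is part of Smith theory. The second is the reduction algorithm of persistent homology; compare \cite{UZ}.

\begin{lemma}\label{L:smith}
Let $X$ be a finite regular cell complex with a free cellular involution $T$. Then $w^p\ne0$ in $H^p(X/T)$ if and only if $X$ carries a $p$-system, that is, cellular chains $y_0,\dots,y_p$ with $\be(y_0)=1$ and $\partial y_k=(1+T)y_{k-1}$ for $1\le k\le p$.
\end{lemma}

\begin{proof}
The transfer and the projection $\pi$ form an exact sequence
\[
0\to C_*(X/T)\to C_*(X)\to C_*(X/T)\to0,
\]
whose connecting homomorphism is the cap product with $w$. Also $\ker\pi=\ker(1+T)=\operatorname{im}(1+T)$. So every $p$-cycle of $X/T$ can be written as $\pi y_p$, and one can then solve $\partial y_k=(1+T)y_{k-1}$ for $k=p,\dots,1$. Conversely, for any solution of these equations, each $\pi y_k$ is a cycle and $[\pi y_{k-1}]=w\cap[\pi y_k]$. Therefore $\be(y_0)=\langle w^p,[\pi y_p]\rangle$, and the lemma follows.
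\end{proof}

\begin{lemma}\label{L:basis}
For every cost and every $s\geq 0$, the space $\mathbf C(I)$ has a basis $\{z^a,x^j,y^j\}$ with $Dz^a=0$ and $Dx^j=y^j$, such that $\ell_s$ of any sum of distinct basis vectors is the maximum of their values.
\end{lemma}

\begin{proof}
Order the faces $F_1,F_2,\dots$ so that $\ell_s$ is nondecreasing. Call the last face that occurs in a nonzero chain its \emph{pivot}. Any family with distinct pivots has the stated property of $\ell_s$.

By adding earlier vectors to later ones, we obtain a basis $v_1,v_2,\dots$ such that $v_i$ has pivot $F_i$ and the nonzero chains $Dv_i$ have distinct pivots. Let the $x^j$ be the $v_i$ with $Dv_i\ne0$, and put $y^j:=Dx^j$. The other $v_i$ form a basis of $\ker D$. Since $Dy^j=0$, the pivot of $y^j$ is the pivot of one of them, which we replace by $y^j$. Let the $z^a$ be those that remain. The resulting family has distinct pivots, and it has as many members as there are faces.
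\end{proof}

\end{document}
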